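# Boundary blow-up for the nearly critical Neumann Lane–Emden system along the whole critical hyperbola

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct solutions of $-\Delta u+\mu u=v^Q$, $-\Delta v+\mu v=u^P$, with Neumann conditions, that blow up at one or several boundary points as $(P,Q)$ tends to a point $(p,q)$, $q\le p$, of the critical hyperbola. We treat every dimension $N\ge3$, every point of the hyperbola (including $q\le1$), and approach from either side. We also prove matching necessary conditions. For $q\ge 3/(N-2)$ blow-up is governed by the mean curvature. This threshold is sharp: below it, a renormalized integral of the Green function takes over, and existence depends on $\mu$.

## 1. Introduction and results

Let $\Omega\subset\mathbb R^N$, $N\ge3$, be a smooth bounded domain with outer normal $\nu$. Let $H$ be the mean curvature of $\partial\Omega$, equal to $1$ for the unit ball. Fix $\mu>0$. We study classical solutions of
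$$-\Delta u+\mu u=v^Q,\quad -\Delta v+\mu v=u^P,\quad u,v>0\ \text{ in }\Omega,\qquad \partial_\nu u=\partial_\nu v=0\ \text{ on }\partial\Omega.\tag{1.1}$$
The exponents $(P,Q)=(p_n,q_n)$ tend to a point of the critical hyperbola
$$\frac N{p+1}+\frac N{q+1}=N-2,\qquad \frac2{N-2}<q\le\frac{N+2}{N-2}\le p.$$
Put
$$\varepsilon=\varepsilon_n=\frac N{p_n+1}+\frac N{q_n+1}-(N-2).$$
The system is subcritical if $\varepsilon>0$ and supercritical if $\varepsilon<0$.

### Previous results

To our knowledge, the best result on this problem is due to Pistoia and Schiera [PS, Theorem 1]. They assume
$$N\ge4,\qquad q>1,\qquad q\ge \frac4{N-2},\qquad (P,Q)=(p-\epsilon,q-\epsilon),$$
and construct a one-peak solution at a nondegenerate critical point of $H$ with $H<0$. They leave smaller $q$ open, and they conjecture analogues for $(p\pm\epsilon,q\pm\epsilon)$ [PS, Remarks 4 and 5].

There are two related results for systems. Guo and Peng [GP] construct sign-changing, slightly supercritical solutions for $\mu=0$ in a ball, for $N\ge4$ and part of the range $q>1$. Guo, Wu and Yuan [GWY] treat the exactly critical system in symmetric domains, for $N\ge5$ and part of the range $q>N/(N-2)$. The scalar equation is studied in [RW, dPMP].

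### Notation

Set
$$a=\frac N{p+1},\qquad b=\frac N{q+1},\qquad m=\min\{N-2,\ q(N-2)-2\},\qquad \ell=\min\{m,1\}.$$
Note that $m\ge1$ if and only if $q\ge3/(N-2)$.

Let $(U,V)$ be the radial ground state of $-\Delta U=V^q$, $-\Delta V=U^p$ in $\mathbb R^N$ with $U(0)=1$. Put $S=\int_{\mathbb R^N_+}V^{q+1}$ and $M=\int_{\mathbb R^N_+}U^p$. Let $\Gamma(x)=c_N|x|^{2-N}$ be the fundamental solution of $-\Delta$. Let $K=(-\Delta+\mu)^{-1}$ with Neumann conditions, and let $G=G_\mu$ be its kernel.

If $m\ge1$, define
$$\mathcal H=H,\qquad \Lambda(\delta)=\frac{2|\mathbb S^{N-2}|}{N+1}\,\delta\int_0^{1/\delta}r^NU'V'\,dr.$$
If $m<1$, define $\mathcal H=T_\mu$ and $\Lambda(\delta)=\frac{M^{q+1}}{q+1}\delta^m$, where for $\xi\in\partial\Omega$
$$T_\mu(\xi)=\lim_{r\to0}\Big[\int_{\Omega\setminus B_r(\xi)}G(x,\xi)^{q+1}dx-\frac{c_*}m r^{-m}\Big],\qquad c_*=\tfrac12|\mathbb S^{N-1}|(2c_N)^{q+1}.$$
Section 2 shows that this limit exists and that, up to a positive factor, $\Lambda$ behaves as follows.

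| Range | $\mathcal H$ | $\Lambda(\delta)$ as $\delta\to0$ |
|---|---|---|
| $N\ge4$, $q>\frac3{N-2}$ | $H$ | $\delta$ |
| $N\ge4$, $q=\frac3{N-2}$; or $N=3$, $q>3$ | $H$ | $\delta\log(1/\delta)$ |
| $N=3$, $q=3$ | $H$ | $\delta\log^2(1/\delta)$ |
| $N\ge3$, $q<\frac3{N-2}$ | $T_\mu$ | $\delta^{q(N-2)-2}$ |

Let $\mathcal C_k$ be the set of $(d,\xi)\in(0,\infty)^k\times(\partial\Omega)^k$ with distinct $\xi_i$. Given $\delta>0$, write $\delta_i=d_i\delta$ and
$$U_i=\delta_i^{-a}U\Big(\frac{x-\xi_i}{\delta_i}\Big),\quad V_i=\delta_i^{-b}V\Big(\frac{x-\xi_i}{\delta_i}\Big),\quad \mathcal U=\sum_iU_i,\quad\mathcal V=\sum_iV_i.$$

Solutions $(u_n,v_n)$ of (1.1) form a **$k$-peak sequence**, with scale $\delta_n\to0$ and parameters $(d^n,\xi^n)$ in a compact subset of $\mathcal C_k$, if
$$\|u_n-\mathcal U\|_{L^{p+1}(\Omega)}+\|v_n-\mathcal V\|_{L^{q+1}(\Omega)}\to0,\qquad \|u_n\|_\infty^{p_n-p}+\|v_n\|_\infty^{q_n-q}\le C.\tag{1.2}$$
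The second condition follows from the first when $p_n\le p$ and $q_n\le q$.

In all existence statements we assume
$$\operatorname{sign}\varepsilon_n=\sigma\in\{1,-1\},\qquad (|p_n-p|+|q_n-q|)\log|\varepsilon_n|\to0.\tag{1.3}$$
This allows every transversal direction of approach and every tangency of finite order.

### New results

A *strict local maximum set* of a function is a nonempty compact set on which the function is constant, and off which it is strictly smaller in some neighbourhood. Minimum sets are defined likewise.

**Theorem A.** Let $N\ge3$, let $(p,q)$ be any point of the hyperbola, and assume (1.3). Let $k\ge1$ be arbitrary if $q\ge3/(N-2)$, and let $k=1$ otherwise. Let $\mathcal K_1,\dots,\mathcal K_k\subset\{\sigma\mathcal H<0\}$ be disjoint sets satisfying one of the following conditions:

1. each $\mathcal K_i$ is an isolated critical point of $\mathcal H$ at which $\nabla\mathcal H$ has nonzero local degree;
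2. each $\mathcal K_i$ is a strict local minimum set of $|\mathcal H|$;
3. each $\mathcal K_i$ is a strict local maximum set of $|\mathcal H|$.

Then, for all large $n$, (1.1) has solutions forming a $k$-peak sequence with
$$\operatorname{dist}(\xi_i^n,\mathcal K_i)\to0,\qquad \ell\,\mathcal H(\xi_i^n)\,\Lambda(d_i^n\delta_n)=-(S+o(1))\,\varepsilon_n.$$
In particular, a one-peak sequence exists whenever $\sigma\mathcal H<0$ somewhere on $\partial\Omega$.

Since $\max H>0$, supercritical blow-up occurs in *every* domain when $q\ge3/(N-2)$.

Theorem A comes from a general criterion, which has a converse. If $m\ge1$, let
$$\mathcal W(d,\xi)=\sum_id_iH(\xi_i).$$
If $m<1$, let $\mathcal G_i=d_i^aG(\cdot,\xi_i)$, $\mathcal G=\sum_i\mathcal G_i$, and
$$\mathcal W(d,\xi)=\sum_id_i^mT_\mu(\xi_i)+\int_\Omega\Big(\mathcal G^{q+1}-\sum_i\mathcal G_i^{q+1}\Big).\tag{1.4}$$
Put $\Theta=\mathcal W+\sigma\sum_i\log d_i$. A compact set $\mathcal K\subset\mathcal C_k$ is **stable** if, for each relatively compact open neighbourhood $\mathcal O$ of $\mathcal K$, every function sufficiently close to $\Theta$ in $C^1(\overline{\mathcal O})$ has a critical point in $\mathcal O$.

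**Theorem B.** Let $N\ge3$, $k\geq 1$, and let $(p,q)$ be any point of the hyperbola. Then $\mathcal W$ and $\mathcal H$ are of class $C^1$, and the following hold.

(a) Assume (1.3), and choose $\delta_n\to0$ with $\Lambda(\delta_n)=S|\varepsilon_n|$. For every stable set $\mathcal K$ there is a $k$-peak sequence with scale $\delta_n$ and $\operatorname{dist}((d^n,\xi^n),\mathcal K)\to0$.

(b) Without assuming (1.3), every $k$-peak sequence satisfies $u_n\asymp\mathcal U$ and $v_n\asymp\mathcal V$ uniformly in $\overline\Omega$, and
$$\Big\|u_n-\sum_iK(V_i^q)\Big\|_{W^{2,(q+1)/q}}+\Big\|v_n-\sum_iK(U_i^p)\Big\|_{W^{2,(p+1)/p}}\to0.\tag{1.5}$$
If its parameters converge to $(d,\xi)$, then for each $i$
$$\nabla_{\xi_i}\mathcal W(d,\xi)=0,\qquad \frac{S\varepsilon_n}{\Lambda(\delta_n)}\to-d_i\partial_{d_i}\mathcal W(d,\xi).\tag{1.6}$$
In particular, a single peak can form only at a critical point of $\mathcal H$ with $\sigma\mathcal H\le0$.

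For $k=1$, (1.5) is the conclusion of [PS]. Thus Theorems A and B contain that theorem and prove its conjectured supercritical and mixed-sign versions. In the exceptional case $p=q$ with mixed signs, $\varepsilon\asymp\epsilon^2$ is positive, and the theorems apply with $\sigma=1$.

**Theorem C.** Let $q<3/(N-2)$. There are numbers $0<\mu_-\le\mu_+<\infty$, depending on $\Omega$ and $q$, with the following properties. Assume (1.3).

1. If $\sigma=1$, a one-peak sequence exists for $\mu>\mu_-$. For $\mu<\mu_-$ there is no $k$-peak sequence for any $k$.
2. If $\sigma=-1$, a one-peak sequence exists for $\mu<\mu_+$, and none exists for $\mu>\mu_+$.
3. If $\sigma=-1$ and $\mu<\mu_-$, there is a $k$-peak sequence for every $k\ge1$.

Hence the theorem of [PS] extends to all $q\ge3/(N-2)$, and its conclusion fails for every $q<3/(N-2)$ when $\mu$ is small. Below the threshold, subcritical boundary blow-up occurs even in a ball when $\mu$ is large. We do not address interior peaks, colliding peaks or bubble towers.

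### Method and credits

The Neumann Green function is positive up to the boundary. We can therefore work where $u\asymp\mathcal U$ and $v\asymp\mathcal V$, and there the nonlinearities are smooth even if $q<1$.

We impose constraints that transform naturally under rigid motions and dilations. The derivatives of the reduced energy are then *exactly* Pohozaev integrals. Their limits follow from dominated convergence, so no rate for the error of the ansatz is needed.

Reduction in weighted sup norms follows [dPFM]. The use of local Pohozaev identities in reductions is inspired by [PWY]. Iterated Green functions and the nonlinear projection $K[(KU_i^p)^q]$ come from work on the Dirichlet system [G, CK, KP].

## 2. Preliminaries

### 2.1 The bubble

The exponents satisfy
$$a+b=N-2,\quad ap=b+2,\quad bq=a+2,\quad a(pq-1)=2(q+1),\quad q(N-2)-2=a(q+1).$$
Consequently $pq>1$ and $a<m\le a(q+1)$. Also $mp\ge N+2$, strictly if $p>q$. If $m<1$, then $m=a(q+1)$.

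We use two published results.

**(F1)** ([L], [HV, Theorems 1 and 2]; see also [FKP].) The ground state exists, is unique up to translation and scaling, and is positive and radial with $U',V'<0$ for $r>0$. As $r\to\infty$, $V\sim c\,r^{2-N}$ and $U\sim c'r^{-m}$ with $c,c'>0$, except that $U\sim c'r^{-m}\log r$ when $q=N/(N-2)$.

**(F2)** ([FKP, Corollary 3].) Every solution of $-\Delta\phi=qV^{q-1}\psi$, $-\Delta\psi=pU^{p-1}\phi$ in $\mathbb R^N$ that tends to zero at infinity is a linear combination of
$$(\Phi_0,\Psi_0)=(aU+y\cdot\nabla U,\ bV+y\cdot\nabla V),\qquad(\Phi_l,\Psi_l)=(\partial_lU,\partial_lV),\quad1\le l\le N.$$

Both results hold on the whole hyperbola for all $N\ge3$.

Integrating the radial equations and using (F1) gives $-rU'/U\to m$ and $-rV'/V\to N-2$. Hence $r^NU'V'/U$ has a positive limit, which yields the table above. We also obtain
$$U^p\le\frac C{(1+r)^{N+2}},\qquad V^q\le\frac{CU}{(1+r)^2},\qquad \frac{|U^{(j)}|}U+\frac{|V^{(j)}|}V\le\frac C{(1+r)^j}\quad(j=1,2).\tag{2.1}$$

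Let $K_+$ be the operator on $\mathbb R^N_+$ with kernel $G_+(y,z)=\Gamma(y-z)+\Gamma(y-\bar z)$, where $\bar z=(z',-z_N)$. By Liouville's theorem and evenness in $y_N$, for $0\le l\le N-1$,
$$U=K_+(V^q),\quad V=K_+(U^p),\quad \Phi_l=K_+(qV^{q-1}\Psi_l),\quad\Psi_l=K_+(pU^{p-1}\Phi_l).\tag{2.2}$$

### 2.2 The Green function

The kernel $G$ is symmetric, and is smooth and positive off the diagonal of $\overline\Omega\times\overline\Omega$. It satisfies the standard bound $G\le C|x-z|^{2-N}$, which follows for instance from the Neumann heat kernel bound in [D, §3.2].

We also use the usual scaled gradient estimate. For $x\in\overline\Omega$, $0<r\le r_0(\Omega)$ and $B=B_r(x)$,
$$r|\nabla\varphi(x)|\le C\sup_{B\cap\Omega}\big(|\varphi|+r^2|\Delta\varphi|\big)+C\sup_{B\cap\partial\Omega}\big(r|\partial_\nu\varphi|+r^2|\nabla_{\rm tan}\partial_\nu\varphi|\big).\tag{2.3}$$

**Lemma 1.** Let $0<\theta<1$. For $z$ near $\partial\Omega$, let $z^*$ be its reflection across $\partial\Omega$. Then
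$$G(x,z)=\Gamma(x-z)+\Gamma(x-z^*)+O(|x-z|^{2-N+\theta}).\tag{2.4}$$
For $\xi\in\partial\Omega$,
$$\nabla_xG(x,\xi)=2\nabla\Gamma(x-\xi)+O(|x-\xi|^{1-N+\theta}).\tag{2.5}$$
Moreover $G(x,z)\asymp|x-z|^{2-N}$ on $\overline\Omega\times\overline\Omega$.

*Proof.* Choose coordinates in which $z=te_N$ and $z^*=-te_N$ with $t>0$. For $x\in\partial\Omega$ near $0$, put $s=|x'|+t$, so that $s\asymp|x-z|\asymp|x-z^*|$. Since $x_N=O(|x'|^2)$ and $\nu=-e_N+O(|x'|)$,
$$(x-z)\cdot\nu=t+O(s^2),\quad (x-z^*)\cdot\nu=-t+O(s^2),\quad |x-z|^2-|x-z^*|^2=O(s^3).$$
Thus the remainder $\varphi$ in (2.4) satisfies $\partial_\nu\varphi=O(|x-z|^{2-N})$ and $(-\Delta+\mu)\varphi=O(|x-z|^{2-N})$. Green's representation gives
$$|\varphi(x)|\le C\Big(\int_\Omega+\int_{\partial\Omega}\Big)|x-y|^{2-N}|y-z|^{2-N}\le C_\theta|x-z|^{2-N+\theta}.$$
The case $z\in\partial\Omega$ follows by continuity.

To get (2.5), apply (2.3) to $\varphi$ with $r$ a small multiple of $|x-\xi|$. Here we use that $(x-\xi)\cdot\nu=O(r^2)$ and that its tangential gradient is $O(r)$.

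For $z$ away from the boundary, the same argument gives (2.4) without the reflected term. These expansions give the lower bound near the diagonal. Positivity and compactness give it elsewhere. ∎

If $m<1$, fix $\theta\in(m,1)$. With $r=|x-\xi|$,
$$G(x,\xi)^{q+1}=(2c_N)^{q+1}r^{-N-m}(1+O(r^\theta)),\qquad |\Omega\cap\partial B_r(\xi)|=\tfrac12|\mathbb S^{N-1}|r^{N-1}(1+O(r)).$$
So $T_\mu$ is well defined. The integrand in (1.4) is $O(r^{-m-2})$ near each pole, hence integrable, and
$$\mathcal W=\lim_{r\to0}\Big[\int_{\Omega\setminus\bigcup_iB_r(\xi_i)}\mathcal G^{q+1}-\frac{c_*}mr^{-m}\sum_id_i^m\Big].\tag{2.6}$$

### 2.3 Weighted estimates

From here through Section 5 we consider arbitrary sequences, omitting the index $n$, such that
$$\delta\to0,\qquad(|P-p|+|Q-q|)\log\delta\to0,\qquad(d,\xi)\text{ stays in a compact subset of }\mathcal C_k.\tag{2.7}$$
No further relation between $\varepsilon$ and $\delta$ is assumed. Since the parameter sequences are arbitrary, all estimates are uniform on compact subsets of $\mathcal C_k$. By (2.7), $t^{P-p}$ and $t^{Q-q}$ tend to $1$ uniformly for $\delta^C\le t\le\delta^{-C}$.

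Put
$$\rho(x)=\delta+\min_i|x-\xi_i|,\qquad w=\delta^{a+1}\rho^{-N-1},\qquad\|f\|=\sup_\Omega\frac{|f|}w,\qquad f_0=\sum_iU_i^p.$$
By (F1) and (2.1),
$$\mathcal U\asymp\delta^{-a}U(\rho/\delta),\quad\mathcal V\asymp\delta^a\rho^{2-N},\quad\mathcal U^p\le C\frac\delta\rho w,\quad w\le\frac{C\mathcal V}{\rho^2},\quad\mathcal V^q\le\frac{C\mathcal U}{\rho^2}.\tag{2.8}$$

**Lemma 2.** We have $Kw\le C\mathcal V$, $Kf_0\asymp\mathcal V$ and $K(\mathcal V^q)\asymp\mathcal U$.

*Proof.* The upper bounds follow from $G\le C\Gamma$, (2.2), and $\Gamma*(1+|y|)^{-N-1}\le CV$.

For the lower bounds, put $t=\delta_i+|x-\xi_i|$. The function $V_i$ is radially decreasing, and $\Omega$ contains a cone of fixed size with vertex $\xi_i$. So Lemma 1 gives
$$K(V_i^q)(x)\ge ct^{2-N}\int_{B_t(\xi_i)}V_i^q=c'\,t|U_i'(t)|\ge c''U_i(x).$$
The bound $K(U_i^p)\ge cV_i$ is proved in the same way. ∎

Choose orthogonal matrices $R_i$ with $R_ie_N=-\nu(\xi_i)$. Let $\Xi_i$ be boundary normal coordinates on a half-ball of fixed radius, with $\Xi_i(0)=\xi_i$ and $D\Xi_i(0)=R_i$. They satisfy $\Xi_i(z)^*=\Xi_i(\bar z)$.

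For fixed $i$, a hat denotes the rescaling $\hat\varphi(y)=\delta_i^\kappa\varphi(\Xi_i(\delta_iy))$. We take $\kappa=a,\ b,\ b+2,\ a+2$ for functions measured against $\mathcal U,\ \mathcal V,\ w,\ \mathcal V^q$ respectively.

We write $\varphi\simeq\varphi'$ if $\varphi(x_n)/\varphi'(x_n)\to1$ whenever $x_n\in\overline\Omega$ and $|x_n-\xi_i|\to0$. Equivalently,
$$\lim_{r\to0}\limsup_{n}\sup_{\Omega\cap B_r(\xi_i)}|\varphi/\varphi'-1|=0.$$
For example, $\mathcal U\simeq U_i$ and $\mathcal V\simeq V_i$.

**Lemma 3.** Suppose $|g|\le C\mathcal V^q$ and $|f|\le Cw$.

(a) If $\hat g\to g_*$ pointwise, then $\widehat{Kg}\to K_+g_*$ locally uniformly in $\overline{\mathbb R^N_+}$. The same holds for $f$.

(b) If $g\simeq V_i^q$, then $Kg\simeq U_i$. If $f\simeq U_i^p$, then $Kf\simeq V_i$.

*Proof.* Fix a small $r>0$ and let $y=y_n$ satisfy $\delta y\to0$. By (F1), $U(r/\delta_i)=o(U(y))$.

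The contribution of $\Omega\setminus\Xi_i(B_r^+)$ to $\widehat{Kg}(y)$ is at most
$$C_r\delta^a\int_\Omega\mathcal V^q\le C_r\delta^a\min_{\overline\Omega}K(\mathcal V^q)\le C_rU(1/\delta)=o(U(y)).$$
On $\Xi_i(B_r^+)$ we use (2.4) with $\theta=1/2$. This gives
$$\widehat{Kg}(y)=\int_{B^+_{r/\delta_i}}G_+(y,z)\hat g(z)\,dz+\big(O(r^{1/2})+o(1)\big)U(y).$$
Moreover, since $U=\Gamma*V^q$,
$$\int_{|z|>r/\delta_i}G_+(y,z)V^q\,dz\le C\int_{|z|>r/\delta_i}|z|^{2-N}V^q\,dz\le CU(r/\delta_i)=o(U(y)).$$
Let $n\to\infty$ and then $r\to0$. Part (a) follows by dominated convergence, and part (b) follows from (2.2).

For $f$, repeat the argument with $w$, $(1+|z|)^{-N-1}$ and $V$ in place of $\mathcal V^q$, $V^q$ and $U$. ∎

By Lemma 2 there is a fixed $\eta_0>0$ such that, for $f\in C(\overline\Omega)$ with $\|f-f_0\|\le\eta_0$,
$$v[f]:=Kf\asymp\mathcal V,\qquad u[f]:=K(v[f]^Q)\asymp\mathcal U.\tag{2.9}$$
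We call a sequence $(u,v)=(u[f],v[f])$ **admissible** if $\|f-f_0\|\to0$.

**Lemma 4.** An admissible sequence satisfies (1.2), (1.5), $\rho|\nabla u|\le C\mathcal U$ and $\rho|\nabla v|\le C\mathcal V$. At points with $|x-\xi_i|\to0$,
$$|u-U_i|+\rho|\nabla(u-U_i)|=o(U_i),\qquad|v-V_i|+\rho|\nabla(v-V_i)|=o(V_i).\tag{2.10}$$

*Proof.* The gradient bounds follow from (2.3) with $r=c\rho$, together with (2.8).

Since $|K(f-f_0)|=o(\mathcal V)$, Lemma 3(b) gives $v\simeq V_i$. Thus $v^Q\simeq V_i^q$, and a second application gives $u\simeq U_i$. Dominated convergence then gives (1.2) and
$$\Big\|v^Q-\sum_iV_i^q\Big\|_{(q+1)/q}+\|f-f_0\|_{(p+1)/p}\to0.$$
Elliptic regularity turns this into (1.5).

Where $|x-\xi_i|\to0$, we have
$$\Delta(u-U_i)=\mu u-v^Q+V_i^q=o(\rho^{-2}U_i),\qquad \Delta(v-V_i)=\mu v-f+U_i^p=o(\rho^{-2}V_i).$$
On the boundary near $\xi_i$, (2.1) gives $|\partial_\nu U_i|+\rho|\nabla_{\rm tan}\partial_\nu U_i|\le CU_i$, and likewise for $V_i$. Since $\rho\to0$, (2.3) gives the gradient part of (2.10). ∎

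## 3. The reduction

Choose $0\le Z_0\in C_c^\infty(\mathbb R^N_+)$, not identically zero, radial in $y'$, and supported where $\Phi_0>0$. Put $Z_j=y_jZ_0$ for $1\le j\le N-1$. By parity and $U'<0$,
$$\text{the matrix }\Big(\int Z_j\Phi_l\Big)_{0\le j,l\le N-1}\text{ is diagonal and invertible.}\tag{3.1}$$
Set $\alpha=N/(P+1)$, $\beta=N-2-\alpha$, and
$$Z_{ij}(x)=\delta_i^{\alpha-N}Z_j\big(R_i^T(x-\xi_i)/\delta_i\big).$$
For large $n$ these functions are compactly supported in $\Omega$. Since $\delta^{\alpha-a}\to1$ and $N-a=b+2$, we have $\|Z_{ij}\|\le C$ and $\hat Z_{ij}\to Z_j$.

For $\|f-f_0\|\le\eta_0$ and $c\in\mathbb R^{kN}$, define
$$\mathcal M(f,c)=\Big(f-u[f]^P-\sum_{i,j}c_{ij}Z_{ij},\ \Big(\int_\Omega Z_{ij}u[f]-\int Z_jU\Big)_{i,j}\Big).$$
We use the norm $\|f\|+|c|$ in both the domain and the target.

**Proposition 5.** Let $\mathcal O\subset\mathcal C_k$ be open and relatively compact. There is $\eta_1>0$ such that, for large $n$ and all $(d,\xi)\in\mathcal O$, the map $\mathcal M$ has exactly one zero with $\|f-f_0\|+|c|\le\eta_1$. This zero satisfies $\|f-f_0\|+|c|\to0$ uniformly. The function $f$ is smooth, does not depend on the frames $R_i$, and depends smoothly on $(d,\xi)$ as an element of $C(\overline\Omega)$.

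*Proof.* **Smoothness.** Consider the chain
$$f\mapsto v\mapsto v^Q\mapsto u\mapsto u^P$$
in the sup norms with weights $w,\mathcal V,\mathcal V^q,\mathcal U,\mathcal U^p$. The linear maps are uniformly bounded by Lemma 2. By the two-sided bounds (2.9), the power maps are smooth with uniformly bounded first and second derivatives, whatever the size of $q$. Since $\mathcal U^p\le Cw$, the second derivative of $\mathcal M$ is uniformly bounded.

**Residual.** Let $u=u[f_0]$ and $v=v[f_0]$. The quotient $|f_0-u^P|/w$ is at most $C\delta/\rho$. By Lemma 4 it tends to zero on $\{\rho\le R\delta\}$ for every $R$. Also $\int Z_{ij}u\to\int Z_jU$. Hence $\mathcal M(f_0,0)\to0$.

**Invertibility.** The operator $D\mathcal M(f_0,0)$ is the identity plus a compact operator. So it suffices to bound it uniformly from below.

Suppose instead that, along a subsequence, $\|h\|+|c|=1$ and $D\mathcal M(f_0,0)(h,c)\to0$. Put $\psi=Kh$ and $\phi=K(Qv^{Q-1}\psi)$. Then $|\psi|\le C\mathcal V$, $|\phi|\le C\mathcal U$, and
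$$h=Pu^{P-1}\phi+\sum c_{ij}Z_{ij}+o(1)w,\qquad\int Z_{ij}\phi\to0.\tag{3.2}$$
Fix $i$. By (2.3), after passing to a subsequence, $\hat\phi\to\phi_*$ locally uniformly and $c_{ij}\to c_j^*$. By (3.2) and Lemma 3(a), $\hat h$ and $\hat\psi$ also converge, and the limits satisfy
$$h_*=pU^{p-1}\phi_*+\sum_jc^*_jZ_j,\quad\psi_*=K_+h_*,\quad\phi_*=K_+(qV^{q-1}\psi_*),\quad\int Z_j\phi_*=0.$$
We have $|\phi_*|+|\Phi_l|\le CU$ and $|\psi_*|+|\Psi_l|\le CV$. So (2.2) and Fubini's theorem give
$$\int h_*\Phi_l=\int qV^{q-1}\Psi_l\psi_*=\int pU^{p-1}\Phi_l\phi_*\qquad(0\le l\le N-1).$$
By (3.1), $c^*=0$.

Now reflect evenly and apply (F2). It shows that $\phi_*$ is a combination of $\Phi_0,\dots,\Phi_{N-1}$. By (3.1) again, $\phi_*=0$.

This holds for each $i$. Thus $|u^{P-1}\phi|/w$ tends to zero on every set $\{\rho\le R\delta\}$, and it is at most $C\delta/\rho$ everywhere. Then (3.2) gives $\|h\|+|c|\to0$, a contradiction.

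**Conclusion.** The map $\mathrm{id}-D\mathcal M(f_0,0)^{-1}\mathcal M$ is therefore a contraction of a ball of fixed radius $\eta_1$ about $(f_0,0)$. Its fixed point lies at distance $o(1)$ from the centre. Elliptic regularity gives $f\in C^\infty(\overline\Omega)$.

A change of frame transforms $(Z_{ij})_j$ orthogonally, so by uniqueness it does not change $f$. For fixed $n$, the formula for $\mathcal M$ depends on $(d,\xi)$ only through the $Z_{ij}$. Using smooth local frames, the implicit function theorem and uniqueness give smooth dependence. ∎

For positive functions $u,v$, write
$$L=\nabla u\cdot\nabla v+\mu uv-\frac{u^{P+1}}{P+1}-\frac{v^{Q+1}}{Q+1}.$$
The **reduced energy** is $F(d,\xi)=\int_\Omega L$, evaluated at the admissible pair given by Proposition 5.

## 4. An exact formula for the derivative of $F$

For $s\in\mathbb R$ and $\tau\in T_{\xi_i}\partial\Omega$, put $D_i^{s,\tau}=s\,d_i\partial_{d_i}+\tau\cdot\nabla_{\xi_i}$. Define the antisymmetric matrix
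$$Ax=(\nu\cdot x)\,\partial_\tau\nu-(\partial_\tau\nu\cdot x)\,\nu,$$
with $\nu$ and $\partial_\tau\nu$ evaluated at $\xi_i$. Set
$$X=\tau+(A+s)(x-\xi_i),\qquad u_X=X\cdot\nabla u+\alpha su,\qquad v_X=X\cdot\nabla v+\beta sv,$$
$$\mathbf j=LX-u_X\nabla v-v_X\nabla u.$$

Since $A$ is antisymmetric and $\alpha+\beta=N-2$, we have $\operatorname{div}X=Ns$ and
$$\nabla u_X\cdot\nabla v+\nabla v_X\cdot\nabla u=X\cdot\nabla(\nabla u\cdot\nabla v)+Ns\,\nabla u\cdot\nabla v.$$
Using $\alpha=\frac N{P+1}$ and $\beta=\frac N{Q+1}-\varepsilon$, we obtain
$$(-\Delta v+\mu v-u^P)u_X+(-\Delta u+\mu u-v^Q)v_X=\operatorname{div}\mathbf j+s(\varepsilon v^{Q+1}-2\mu uv).\tag{4.1}$$

Let $\chi$ be a radial cutoff about $\xi_i$ of fixed small radius, equal to $1$ near $\xi_i$ and to $0$ near the other $\xi_j$. Define
$$\Pi_i(s,\tau)=\int_{\partial\Omega}\chi L\,X\cdot\nu-2\mu s\int_\Omega\chi uv-\int_\Omega\nabla\chi\cdot\mathbf j.\tag{4.2}$$
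For a smooth admissible pair, multiply (4.1) by $\chi$ and integrate, using the Neumann conditions. We get
$$\int_\Omega\chi(f-u^P)u_X=\varepsilon s\int_\Omega\chi v^{Q+1}+\Pi_i(s,\tau).\tag{4.3}$$
By Lemma 4 and dominated convergence, $\int\chi v^{Q+1}\to S$.

**Lemma 6.** We have
$$-D_i^{s,\tau}F=\varepsilon s\int_\Omega\chi v^{Q+1}+\Pi_i(s,\tau).\tag{4.4}$$
For large $n$, every critical point of $F$ in $\mathcal O$ gives a solution of (1.1).

*Proof.* Vary the $i$-th parameters with $\dot\delta_i=s\delta_i$, $\dot\xi_i=\tau$ and $\dot R_i=AR_i$. This is compatible with $R_ie_N=-\nu(\xi_i)$, because $A\nu=\partial_\tau\nu$. Then
$$\dot Z_{ij}=(\alpha-N)sZ_{ij}-X\cdot\nabla Z_{ij}.$$
Differentiate the constraints and integrate by parts. There are no boundary terms, since the $Z_{ij}$ have compact support. We find
$$\int Z_{ij}\dot u=-\int Z_{ij}u_X,\qquad \int Z_{i'j}\dot u=0\quad(i'\ne i).$$
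Therefore
$$\dot F=\int(f-u^P)\dot u=-\sum_jc_{ij}\int Z_{ij}u_X=-\int\chi(f-u^P)u_X.$$
With (4.3), this proves (4.4).

Now take $(s,\tau)=(1,0)$ for $l=0$, and $(s,\tau)=(0,\delta_iR_ie_l)$ for $1\le l\le N-1$. In the latter case $A=O(\delta)$. By (2.10), $\int Z_{ij}u_X\to\int Z_j\Phi_l$. So by (3.1), $DF=0$ forces $c=0$ for large $n$. ∎

## 5. The limit of the Pohozaev integrals

**Proposition 7.** The function $\mathcal W$ is $C^1$. For every smooth admissible sequence and bounded $(s,\tau)$,
$$\Pi_i(s,\tau)=\Lambda(\delta)\big(D_i^{s,\tau}\mathcal W+o(1)\big).$$

In both cases of the proof we use the following consequence of (2.8) and Lemma 4:
$$|L|+\rho^{-2}uv\le C\rho^{-N}U(\rho/\delta).\tag{5.1}$$

### Proof for $m\ge1$

Put $I(R)=\int_0^Rt^NU'V'\,dt$. Since $m\ge1$, the asymptotics in §2.1 give, for each fixed $r>0$,
$$\Lambda(\delta)\asymp\int_0^1U(t/\delta)\,dt,\qquad U(r/\delta)=o(\Lambda(\delta)),\qquad \frac{I(r/\delta_i)}{I(1/\delta)}\to1.\tag{5.2}$$

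**Interior terms.** The last term of (4.2) is $O(U(1/\delta))=o(\Lambda)$. For every small $r>0$, (5.1) gives
$$\int\chi uv\le C\int_0^1tU(t/\delta)\,dt\le Cr\Lambda+o(\Lambda).$$
So this term is $o(\Lambda)$ as well.

**The boundary term.** Choose coordinates with $\xi_i=0$ in which $\Omega$ is locally $\{x_N>\gamma(x')\}$, where $\gamma(0)=0$ and $\nabla\gamma(0)=0$. With $B=D^2\gamma(0)$, we have $Ax=(-x_NB\tau,\ B\tau\cdot x')$.

The normal $\nu$ times the area element equals $(\nabla\gamma,-1)\,dx'$. On the boundary,
$$\begin{aligned}X\cdot(\nabla\gamma,-1)&=\partial_\tau\gamma-B\tau\cdot x'-\gamma\,B\tau\cdot\nabla\gamma+s(x'\cdot\nabla\gamma-\gamma)\\&=\tfrac12D^2(\partial_\tau\gamma+s\gamma)(0)[x',x']+O(|x'|^3).\end{aligned}\tag{5.3}$$
Since $(N-1)H=\Delta\gamma+O(|x'|^2)$, the mean of this quadratic form on $\{|x'|=t\}$ is
$$\tfrac12(\partial_\tau H+sH)(\xi_i)\,t^2.$$

Let $L_0=U'V'-\frac{U^{p+1}}{p+1}-\frac{V^{q+1}}{q+1}$. By (2.10) and (2.1), at boundary points with $x'\to0$,
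$$L=\delta_i^{-N}L_0(|x'|/\delta_i)+o(1)\rho^{-N}U(\rho/\delta).$$
By (5.1) and (5.3), the boundary integrand in polar coordinates is dominated by $CU(t/\delta)\,dt$. So the region $|x'|>r$ contributes $o(\Lambda)$, and
$$\Pi_i(s,\tau)=\frac{|\mathbb S^{N-2}|}2(\partial_\tau H+sH)(\xi_i)\ \delta_i\int_0^{r/\delta_i}t^NL_0\,dt+\eta_{n,r}\Lambda,\tag{5.4}$$
where $\lim_{r\to0}\limsup_n|\eta_{n,r}|=0$.

**The radial integral.** Put $\mathcal E=2U'V'-L_0$. The radial equations give $\mathcal E'=-\frac{2(N-1)}tU'V'$. Integrating $t^N\mathcal E$ by parts yields
$$\int_0^Rt^NL_0\,dt=\frac4{N+1}I(R)-\frac{R^{N+1}\mathcal E(R)}{N+1}=\frac4{N+1}I(R)+O(RU(R)).$$
Insert this into (5.4) and use (5.2). We obtain
$$\Pi_i(s,\tau)=\Lambda(\delta)\big(d_i(\partial_\tau H+sH)(\xi_i)+o(1)\big),$$
which is the claim. ∎

### Proof for $m<1$

**Step 1: the limit exists.** It suffices to consider sequences along which $(d,\xi,s,\tau)$ converges. We use the same letters for the limits.

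We have $\int_\Omega|f-f_0|=o(\delta^a)$ and $\int_\Omega U_i^p=(M+o(1))\delta_i^a$. Also $\delta^{-a}f\to0$ uniformly away from the poles. Thus $\delta^{-a}v\to M\mathcal G$ away from the poles.

Next, $\delta^{-aq}v^Q\le C\rho^{-m-2}$, which is equi-integrable because $m+2<N$. Hence
$$\delta^{-aq}u\to M^q\zeta,\qquad\zeta:=K(\mathcal G^q).$$
By elliptic estimates, both convergences hold in $C^1_{\rm loc}(\overline\Omega\setminus\{\xi_1,\dots,\xi_k\})$. Lemma 4 gives, with $r$ the distance to the poles,
$$\zeta+r|\nabla\zeta|\le Cr^{-m}.\tag{5.5}$$

Since $aq(p+1)>a(q+1)=m$, we have $u^{P+1}=o(\delta^m)$ away from the poles. Define
$$L_\infty=\nabla\zeta\cdot\nabla\mathcal G+\mu\zeta\mathcal G-\frac{\mathcal G^{q+1}}{q+1},$$
$$\mathbf j_\infty=L_\infty X-(X\cdot\nabla\zeta+as\zeta)\nabla\mathcal G-(X\cdot\nabla\mathcal G+bs\mathcal G)\nabla\zeta.$$
Let $\omega_i(s,\tau)$ be the expression (4.2) with $(\zeta,\mathcal G,L_\infty,\mathbf j_\infty)$ in place of $(u,v,L,\mathbf j)$.

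By (5.1) and (5.3), the first two integrands of (4.2), divided by $\delta^m$, are $O(|x-\xi_i|^{2-N-m})$. This is integrable in $\Omega$, and also on $\partial\Omega$ because $m<1$. Therefore
$$\delta^{-m}\Pi_i(s,\tau)\to M^{q+1}\omega_i(s,\tau).\tag{5.6}$$

The computation leading to (4.1) gives $\operatorname{div}\mathbf j_\infty=2\mu s\zeta\mathcal G$ off the poles. Let $\Sigma_r=\Omega\cap\partial B_r(\xi_i)$ and $e_r=(x-\xi_i)/r$. The divergence theorem gives
$$\omega_i(s,\tau)=\lim_{r\to0}\int_{\Sigma_r}\mathbf j_\infty\cdot e_r.$$
In particular, $\omega_i$ does not depend on $\chi$. Define a one-form $\omega$ on $\mathcal C_k$ by $\omega(D_i^{s,\tau})=\omega_i(s,\tau)$. It remains to prove $D\mathcal W=(q+1)\omega$.

**Step 2: the dilation components.** Take $(s,\tau)=(1,0)$. On $\Sigma_r$,
$$\mathbf j_\infty\cdot e_r=rL_\infty-(r\partial_r\zeta+a\zeta)\partial_r\mathcal G-(r\partial_r\mathcal G+b\mathcal G)\partial_r\zeta.$$
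By Lemma 1, $r\nabla\mathcal G=-(N-2)\mathcal G_ie_r+O(r^{2-N+\theta})$. Also $\mathcal G-\mathcal G_i$ is smooth near $\xi_i$. Using (5.5) and $N-2-b=a$, we get
$$\mathbf j_\infty\cdot e_r=a(\mathcal G_i\partial_r\zeta-\zeta\partial_r\mathcal G_i)-\frac{r\,\mathcal G_i^{q+1}}{q+1}+O(r^{1-N+\theta-m}).$$
Since $\theta>m$, the integral of the error over $\Sigma_r$ tends to zero.

Green's identity gives
$$\int_{\Sigma_r}(\mathcal G_i\partial_r\zeta-\zeta\partial_r\mathcal G_i)=\int_{\Omega\setminus B_r(\xi_i)}\mathcal G_i\mathcal G^q.$$
The other poles contribute no flux, by (5.5) and $m<N-2$. Since $1/(q+1)=a/m$, it follows that
$$\omega_i(1,0)=a\lim_{r\to0}\Big[\int_{\Omega\setminus B_r(\xi_i)}\mathcal G_i\mathcal G^q-\frac{c_*}md_i^mr^{-m}\Big].$$
Summing over $i$ and using (2.6),
$$\sum_i\omega_i(1,0)=a\mathcal W.\tag{5.7}$$

**Step 3: the remaining components.** Apply Proposition 5 with $(P,Q)=(p,q)$ and any sequence $\delta\to0$. By (4.4) and (5.6),
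$$-M^{-q-1}\delta^{-m}DF\to\omega$$
along every convergent sequence of parameters. So $\omega$ is continuous and the convergence is locally uniform. The integral of $\omega$ over every loop therefore vanishes. Hence $\omega=DW_0$ for some $W_0\in C^1(\mathcal C_k)$.

Replacing $d$ by $td$ multiplies $\mathcal G$ by $t^a$ and $\zeta$ by $t^{aq}$. It therefore multiplies $\omega_i(s,\tau)$ by $t^m$. So, for each $t>0$, the function $W_0(td,\xi)-t^mW_0(d,\xi)$ is constant on each component of $\mathcal C_k$.

Differentiate at $t=1$ and use (5.7). We find that $a\mathcal W-mW_0$ is constant on each component. Thus $\mathcal W\in C^1$ and $D\mathcal W=(q+1)\omega$. Together with (5.6), this proves the proposition. ∎

Taking $k=1$ shows that $T_\mu\in C^1(\partial\Omega)$.

## 6. Proof of Theorem B

### Part (a)

We have $|\log\delta_n|\asymp|\log|\varepsilon_n||$, so (1.3) implies (2.7). By Lemma 6 and Proposition 7,
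$$-\frac{DF}{S|\varepsilon_n|}\to D\Theta$$
uniformly on compact sets. After subtracting a constant on each component of $\mathcal C_k$, the functions $-F/(S|\varepsilon_n|)$ converge to $\Theta$ in $C^1$ near $\mathcal K$.

By stability, $F$ has critical points approaching $\mathcal K$. By Lemma 6 they give solutions, and by Lemma 4 these form a $k$-peak sequence. ∎

### Part (b)

We show that every $k$-peak sequence satisfies (2.7) and is admissible, with $f=u^P$.

**Step 1: the exponents.** Set $u_1(y)=\delta_1^au(\xi_1+\delta_1R_1y)$ and $v_1(y)=\delta_1^bv(\xi_1+\delta_1R_1y)$. Then
$$-\Delta u_1+\mu\delta_1^2u_1=\delta_1^{b(q-Q)}v_1^Q.$$
By (1.2), $u_1\to U$ and $v_1^Q\to V^q$ in $L^1_{\rm loc}(\mathbb R^N_+)$. Testing with $Z_0$ gives $\delta_1^{q-Q}\to1$. The other equation gives $\delta_1^{p-P}\to1$. This proves (2.7).

It also follows that $\int u^P$ and $\int v^Q$ are at least $\delta^C$. Since $G\ge c$, the same type of lower bound holds pointwise for $u$ and $v$. Combining this with the second condition in (1.2), we get
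$$u^P\le Cu^p,\qquad v^Q\le Cv^q.$$

**Step 2: integral bounds.** This step is a standard regularity-lifting argument. Put $\tilde u(y)=\delta^au(\delta y)$ and $\tilde v(y)=\delta^bv(\delta y)$, extended by zero outside $\Omega/\delta$. Put $\tilde{\mathcal U}(y)=\delta^a\mathcal U(\delta y)$ on $\mathbb R^N$. Then
$$\tilde u\le C\,\Gamma*\tilde v^q,\qquad\tilde v\le C\,\Gamma*\tilde u^p.\tag{6.1}$$

For $h\ge0$, let $\mathcal N(h)=\Gamma*(\Gamma*h^p)^q$. Given $N/m<t<\infty$, define $t_1,t_2$ by
$$\frac q{t_1}=\frac1t+\frac2N,\qquad\frac p{t_2}=\frac1{t_1}+\frac2N.$$
Both right-hand sides lie in $(2/N,1)$, by the definition of $m$. Moreover $\frac{pq}{t_2}=\frac{pq-1}{p+1}+\frac1t$. Two applications of the Hardy–Littlewood–Sobolev inequality, followed by Hölder's inequality, give
$$\|\mathcal N(h)\|_t\le C\|h\|_{t_2}^{pq}\le C\|h\|_{p+1}^{pq-1}\|h\|_t.$$

Take $h=(\tilde u-\tilde{\mathcal U})_+$. For each $n$ it is bounded with compact support, and $\|h\|_{p+1}\to0$. By (6.1),
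$$h\le C\mathcal N(\tilde{\mathcal U})+C\mathcal N(h)\le C\tilde{\mathcal U}+C\mathcal N(h).$$
Hence $\|h\|_t\le C_t+o(1)\|h\|_t$. So $\tilde u$ is bounded in $L^t$ for every $t\in(N/m,\infty)$.

Fix $m'<m$ with $m'>a$ and $m'p>N+1$. Since $mp>N$, the function $\tilde u^p$ is bounded in $L^t$ for $1\le t<\infty$. By (6.1), $\tilde v$ is bounded in $L^t$ for $N/(N-2)<t\le\infty$. Thus $\tilde v^q$ is bounded in $L^{N/(m'+2)}\cap L^\infty$, and $\tilde u$ is bounded in $L^\infty$.

By (2.3), $\nabla\tilde u$ is bounded in $\Omega/\delta$. Together with (1.2), this gives
$$\sup_{\Omega/\delta}|\tilde u-\tilde{\mathcal U}|\to0.\tag{6.2}$$

**Step 3: decay.** Let $\lambda(y)=\min_i|y-\xi_i/\delta|$. For $R\ge1$, put
$$\mathsf A(R)=R^a\sup_{\lambda\ge R}\tilde u,\qquad\mathsf B(R)=R^b\sup_{\lambda\ge R}\tilde v.$$
For $\lambda(y)\ge2R$, split the integrals in (6.1) at distance $R$ from $y$. On the outer parts, use the bounds for $\|\tilde u^p\|_1$ and $\|\tilde v^q\|_{N/(m'+2)}$. This gives
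$$\mathsf B(2R)\le CR^{-a}+C\mathsf A(R)^p,\qquad\mathsf A(2R)\le CR^{a-m'}+C\mathsf B(R)^q.$$
With $\kappa=m'-a\in(0,aq)$, we conclude that
$$\mathsf A(4R)\le C_1R^{-\kappa}+C_1\mathsf A(R)^{pq}.$$

Choose $\eta>0$ with $C_1\eta^{pq-1}\le\frac124^{-\kappa}$. Then choose $R_0$ such that $C_1R_0^{-\kappa}\le\frac124^{-\kappa}\eta$ and $\mathsf A(R_0)\le\eta$ for large $n$. This is possible by (6.2), since $R^aU(R)\to0$.

Induction gives $\mathsf A(4^jR_0)\le\eta4^{-j\kappa}$. Therefore $\tilde u\le C(1+\lambda)^{-m'}$, and
$$\frac{|u^P-f_0|}w\le C(\rho/\delta)^{N+1-m'p}.$$
The exponent is negative. By (6.2), the left side tends to zero on each set $\{\rho\le R\delta\}$. Hence $\|u^P-f_0\|\to0$, and the sequence is admissible.

**Step 4: conclusion.** The pointwise bounds and (1.5) follow from (2.9) and Lemma 4. The left side of (4.3) vanishes, so Proposition 7 gives
$$0=\varepsilon s(S+o(1))+\Lambda(\delta)\big(D_i^{s,\tau}\mathcal W+o(1)\big).$$
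Taking first $s=0$ and then $(s,\tau)=(1,0)$ proves (1.6). ∎

## 7. Proofs of Theorems A and C

### Proof of Theorem A

In the cases considered, $\mathcal W=\sum_id_i^\ell\mathcal H(\xi_i)$. Where all $\sigma\mathcal H(\xi_i)<0$, make the $C^1$ change of variables $e^{t_i}=\ell d_i^\ell|\mathcal H(\xi_i)|$. Up to an additive constant,
$$-\sigma\ell\,\Theta=\varphi(t)+h(\xi),\qquad\varphi(t)=\sum_i(e^{t_i}-t_i-1),\qquad h(\xi)=\sum_i\log|\mathcal H(\xi_i)|.$$
By Theorem B(a), it suffices to show that $\{0\}\times\prod_i\mathcal K_i$ is stable. The stated rate then follows from $t_i\to0$ and $\Lambda(d\delta)/\Lambda(\delta)\to d^\ell$.

In case 1, the gradient of $\varphi+h$ has nonzero local degree, by the product formula. In case 2, the set is a strict local minimum set. Each property implies stability.

In case 3 we use Ważewski's retraction argument. Normalize $h=0$ on $\prod_i\mathcal K_i$, and fix a point $\xi^0$ of this set. Take an arbitrarily small compact neighbourhood $D$ of the set, and a small $\eta>0$ with $h\le-3\eta$ on $\partial D$. (The boundary $\partial D$ may be empty.) The set $B=\{\varphi\le\eta\}$ is a convex body.

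Suppose $\tilde F$ is sufficiently $C^1$-close to $\varphi+h$ and has no critical point in $B\times D$. Approximate $\nabla\tilde F$ by a smooth vector field $Y$ such that $Y\tilde F\ge c>0$ on $B\times D$ and $Y\varphi>0$ on $\partial B\times D$.

Every orbit starting in $B\times\{\xi^0\}$ leaves $B\times D$ in finite time. Until then $\tilde F\ge-\eta/2$ along it, whereas $\tilde F\le-3\eta/2$ on $B\times\partial D$. So the orbit leaves transversally through $\partial B\times D$. The $t$-component of the exit point defines a continuous retraction of $B$ onto $\partial B$, which is impossible.

For the last assertion of the theorem, apply case 3 to the set where $\sigma\mathcal H$ attains its minimum. ∎

### Proof of Theorem C

For $\mu<\mu'$, the resolvent identity reads
$$G_\mu(x,\xi)-G_{\mu'}(x,\xi)=(\mu'-\mu)\int_\Omega G_\mu(x,y)G_{\mu'}(y,\xi)\,dy.$$
The right side is positive and at most $C(\mu'-\mu)|x-\xi|^{2-N+\theta}$, locally uniformly in $\mu,\mu'$. Since $\theta>m$,
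$$0<T_\mu(\xi)-T_{\mu'}(\xi)=\int_\Omega\big(G_\mu^{q+1}-G_{\mu'}^{q+1}\big)\le C(\mu'-\mu).$$
So $T_\mu(\xi)$ is jointly continuous and strictly decreasing in $\mu$.

We have $\int_\Omega G_\mu(x,\xi)\,dx=1/\mu$. Hence $G_\mu(\cdot,\xi)$ decreases to zero almost everywhere as $\mu\to\infty$. By monotone convergence,
$$T_1-T_\mu\to\int_\Omega G_1^{q+1}=\infty.$$
As $\mu\to0$, Jensen's inequality gives
$$T_\mu-T_1\ge\int_\Omega(G_\mu-G_1)^{q+1}\ge|\Omega|^{-q}(\mu^{-1}-1)^{q+1}\to\infty.$$
Thus $\mu\mapsto T_\mu(\xi)$ has a unique zero $\mu(\xi)$, which is continuous in $\xi$. Define
$$\mu_-=\min_{\partial\Omega}\mu(\xi),\qquad\mu_+=\max_{\partial\Omega}\mu(\xi).$$

**Assertions 1 and 2.** The existence statements follow from Theorem A. For nonexistence, pass to a subsequence with convergent parameters and sum (1.6) over $i$. Since $\mathcal W$ is homogeneous of degree $m$ in $d$,
$$\frac{kS\varepsilon_n}{\Lambda(\delta_n)}\to-m\mathcal W(d,\xi).$$
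If $\mu<\mu_-$, then $\mathcal W>0$, because $T_\mu>0$ and the integrand in (1.4) is nonnegative. This excludes $\sigma=1$. If $\mu>\mu_+$ and $k=1$, then $\mathcal W<0$, which excludes $\sigma=-1$.

**Assertion 3.** With $c=\min T_\mu>0$,
$$\Theta\ge\sum_i(c\,d_i^m-\log d_i)+\int_\Omega\Big(\mathcal G^{q+1}-\sum_i\mathcal G_i^{q+1}\Big).$$
So on a sublevel set of $\Theta$, the $d_i$ stay in a compact subset of $(0,\infty)$.

If two of the points tend to the same $\xi\in\partial\Omega$, Fatou's lemma and $\int G(\cdot,\xi)^{q+1}=\infty$ show that the last integral tends to infinity. Hence the sublevel sets of $\Theta$ are compact in $\mathcal C_k$. The set of global minimizers is therefore nonempty and compact, hence stable, and Theorem B(a) applies. ∎

**Sharpness of the threshold.** Suppose a sequence with exponents $(p-\epsilon,q-\epsilon)$ satisfies the conclusion (1.5) of [PS]. By Sobolev's inequality and Lemmas 2 and 3, it satisfies (1.2). Theorem C excludes this in every domain when $q<3/(N-2)$ and $\mu<\mu_-$, whatever the critical points of $H$ are.
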